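\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\Refl}{\mathsf{RP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\rest}{\mathbin{\restriction}}

\title[The list-chromatic number and diamond]{The list-chromatic number, the coloring number, and the necessity of diamond}
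\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coloring number; Diamond principle; Ladder system; List-chromatic number; Reflection principle}
\subjclass[2020]{03E05, 03E35, 05C15, 05C63}

\begin{document}

\begin{abstract}
We determine exactly when the list-chromatic number and the coloring number agree for all graphs with infinite coloring number. Usuba derived this agreement from diamond on all stationary sets. We prove that it is equivalent to diamond on all stationary subsets of successor cardinals, together with a guessing principle for ladder systems on inaccessible cardinals. So the converse of Usuba's theorem holds if there is no inaccessible cardinal. From one inaccessible cardinal we obtain a model in which the two numbers agree although diamond fails on a stationary set. We also give an application to reflection.
\end{abstract}

\maketitle

\section{Introduction}

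All graphs are simple and undirected, and the size of a graph is the number of its vertices. A coloring of the vertices is \emph{good} if adjacent vertices get different colors.

\begin{define}
Let $X$ be a graph.
\begin{enumerate}
\item A \emph{$\la$-assignment} $F$ gives each vertex $x$ a set $F(x)$ of $\la$ colors. The \emph{list-chromatic number} $\List(X)$ is the least cardinal $\la$ such that every $\la$-assignment has a choice function which is a good coloring.
\item The \emph{coloring number} $\col(X)$ is the least cardinal $\la$ such that, in some well-ordering of the vertices, each vertex has fewer than $\la$ earlier neighbors.
\end{enumerate}
We write $\List=\col$ for the statement that $\List(X)=\col(X)$ whenever $\col(X)$ is infinite.
\end{define}

Greedy coloring gives $\List(X)\le\col(X)$. In the other direction, for infinite $\List(X)$, Komj\'ath \cite{Komjath} obtained $\col(X)\le\List(X)^+$ from GCH, and Kojman \cite{Kojman} bounded $\col(X)$ in terms of $\List(X)$ in $\ZFC$. Komj\'ath also forced $\List=\col$. Usuba \cite[Theorem 1.2]{Usuba} then proved that $\List=\col$ follows from
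\begin{equation}\tag{$*$}
\diamondsuit(S)\text{ for every stationary subset $S$ of every regular }\ka>\om.
\end{equation}
Later work has treated singular compactness (Garti \cite{Garti}) and stationary lists (Hayashi \cite{Hayashi}). Complete bipartite graphs show that $\List=\col$ requires instances of GCH (see \cite{Komjath,Garti}). To our knowledge, it was not known whether it requires any form of diamond.

We replace $(*)$ by a hypothesis which is both necessary and sufficient. It uses diamond on a ladder system, a principle which goes back to Shelah's middle diamond; see Carvalho--Inamdar--Rinot \cite{CIR}.

\begin{define}
Let $\ka$ be regular and $\la<\ka$ an infinite cardinal. A \emph{$\la$-ladder system on $\ka$} is a sequence $\vec a=\seq{a_\delta\mid\delta\in S}$, where $S\subseteq\ka$ is stationary and $a_\delta$ is a cofinal subset of $\delta$ of order type $\la$.
\begin{enumerate}
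\item $\vec a$ is \emph{almost free} if for every $\gamma<\ka$ there are sets $z_\delta\in[a_\delta]^{<\la}$, for $\delta\in S\cap\gamma$, such that each ordinal lies in fewer than $\la$ of the sets $a_\delta\setminus z_\delta$.
\item $\diamondsuit(\vec a)$ says that there are functions $d_\delta:a_\delta\to\la$ such that every $g:\ka\to\la$ extends $d_\delta$ for stationarily many $\delta\in S$.
\end{enumerate}
\end{define}

\begin{thm}\label{main}
Let $\Theta$ be an uncountable cardinal or $\infty$. The following are equivalent:
\begin{enumerate}
\item $\List(X)=\col(X)$ for every graph $X$ of size $<\Theta$ with $\col(X)$ infinite.
\item The same holds for bipartite graphs.
\item \begin{enumerate}
\item $\diamondsuit(S)$ holds for every stationary subset $S$ of every infinite successor cardinal $\ka<\Theta$, and
\item $\diamondsuit(\vec a)$ holds for every almost free ladder system $\vec a$ on an inaccessible cardinal $\ka<\Theta$.
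\end{enumerate}
\end{enumerate}
In particular, if there is no inaccessible cardinal, then $\List=\col$ is equivalent to $(*)$.
\end{thm}

For example, the two numbers agree on graphs of size $\om_1$ with infinite coloring number if and only if $\diamondsuit(S)$ holds for every stationary $S\subseteq\om_1$. The main step is to express a single instance of diamond by a single graph. By \emph{GCH below $\la$} we mean that $2^\mu=\mu^+$ for all infinite $\mu<\la$. This is vacuous for $\la=\om$.

\begin{thm}\label{single}
Let $\la$ be an infinite cardinal and assume GCH below $\la$. For each stationary set $S\subseteq\la^+$ of ordinals of cofinality $\cf(\la)$, there is a bipartite graph $X_S$ such that $|X_S|=\col(X_S)=\la^+$ and
\[
\List(X_S)=\la^+\iff\diamondsuit(S).
\]
\end{thm}

Next we show that condition (3) is strictly weaker than $(*)$, and we find the consistency strength of separating them. Usuba's proof uses diamond only on sets of constant cofinality, so we make diamond fail on such a set.

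\begin{thm}\label{strict}
The following theories are equiconsistent:
\begin{enumerate}
\item $\ZFC+{}$``there is an inaccessible cardinal''.
\item $\ZFC+(\List=\col)+\neg(*)$.
\item $\ZFC+(\List=\col)+{}$``$\diamondsuit(E)$ fails for a stationary set $E$ of ordinals of cofinality $\om$ in some regular uncountable cardinal''.
\end{enumerate}
\end{thm}

Let $\Refl(\List)$ say that every graph with uncountable list-chromatic number has a subgraph of size $\om_1$ with the same property. Usuba \cite[Section 6]{Usuba} asked whether it implies $\diamondsuit(\om_1)$. We give a positive answer under an arithmetic assumption.

\begin{thm}\label{refl}
Suppose $2^\mu=\mu^+$ for at least one cardinal $\mu$ of uncountable cofinality, as is the case under the singular cardinal hypothesis. Then $\Refl(\List)$ implies $\diamondsuit(\om_1)$.
\end{thm}

Section \ref{pre} collects the facts we quote. In Section \ref{trees} we extract a guessing sequence from an arbitrary assignment which has no good coloring. This yields Theorems \ref{main} and \ref{single} in Section \ref{char}, and Theorem \ref{refl} in Section \ref{secrefl}. Section \ref{forcing} develops the forcing for Theorem \ref{strict}, which is proved in Section \ref{last}.

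\section{Preliminaries}\label{pre}

From now on $\la$ is an infinite cardinal, and $\Cof(\theta)$ is the class of ordinals of cofinality $\theta$. A \emph{$\la$-witness} for a graph $X$ is a map $h:X\to[X]^{<\la}$ such that $x\in h(y)$ or $y\in h(x)$ for each edge $\{x,y\}$.

\begin{fact}[Erd\H os--Hajnal \cite{EH}; see {\cite[Fact 2.3]{Usuba}}]
$\col(X)\le\la$ if and only if $X$ has a $\la$-witness.
\end{fact}

We use this without mention. For instance, it gives $\col(K_{\la,\la^+})>\la$ for the complete bipartite graph $K_{\la,\la^+}$.

\begin{fact}[\cite{Komjath,ShSing}; see {\cite[Fact 2.7, Corollaries 2.9 and 3.3]{Usuba}}]\label{minimal}
\leavevmode
\begin{enumerate}
\item If $\col(X)=\om$, then $\List(X)=\om$.
\item If $\col(X)>\la$, then $X$ contains a copy of a graph $Y$ on a regular cardinal $\ka>\la$ with the following properties. All subgraphs of $Y$ of size $<\ka$ have coloring number $\le\la$. For stationarily many $\delta<\ka$, some $\beta\ge\delta$ has at least $\la$ neighbors below $\delta$.
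\end{enumerate}
\end{fact}

For $S\subseteq\ka$, the principle $\diamondsuit(S)$ provides sets $A_\delta\subseteq\delta$ such that each $A\subseteq\ka$ satisfies $A\cap\delta=A_\delta$ for stationarily many $\delta\in S$. One may equivalently guess functions from $\ka$ to $\ka$. The usual coding also gives the following. Suppose $\diamondsuit(S)$ holds, $\la<\ka$, and $Z$ is the union of a continuous increasing sequence $\seq{Z_\delta\mid\delta<\ka}$ of sets of size $<\ka$. Then there are $d_\delta:Z_\delta\to\la$ such that each $g:Z\to\la$ extends $d_\delta$ for stationarily many $\delta\in S$.

\begin{fact}[Shelah \cite{ShDiam}]\label{shelah}
If $2^\la=\la^+$, then $\diamondsuit(S)$ holds for all stationary $S\subseteq\la^+\setminus\Cof(\cf(\la))$.
\end{fact}

\begin{fact}[Kunen; see {\cite[Chapter II]{Kunen}}]\label{kunen}
Let $S\subseteq\la^+$, and let $\mathcal A_\delta$ be a family of size $\le\la$ for each $\delta\in S$. If each $A\subseteq\la^+$ satisfies $A\cap\delta\in\mathcal A_\delta$ for stationarily many $\delta\in S$, then $\diamondsuit(S)$ holds.
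\end{fact}

We also need the standard relativization of Jensen's theorem \cite{Jensen}.

\begin{fact}\label{jensen}
If $\theta$ is regular uncountable and $V=L[A]$ with $A\subseteq\theta$, then $\diamondsuit(S)$ holds for all stationary $S\subseteq\theta$.
\end{fact}
\begin{proof}
Define $A_\delta$ for $\delta\in S$ by recursion. Call $(D,C)$ a counterexample at $\delta$ if $D\subseteq\delta$, $C$ is a club in $\delta$, and $D\cap\alpha\ne A_\alpha$ for all $\alpha\in C\cap S$. Let $A_\delta$ be the first component of the least counterexample at $\delta$ in $L[A\cap\delta]$, or $\emptyset$ if there is none.

Suppose $(D,C)$ is the least counterexample at $\theta$ in $L[A]$. For a large $\chi$, take $N\prec(L_\chi[A],\in,A)$ containing all these objects with $N\cap\theta=\delta\in S$. It collapses to a level of $L[A\cap\delta]$, so $A_\delta=D\cap\delta$. But $\delta\in C$, a contradiction.
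\end{proof}

Guessing gives lower bounds for $\List(X)$ by means of disjoint lists, as in \cite{Komjath} and \cite[Proposition 3.1]{Usuba}.

\begin{lemma}\label{easy}
Let $U,W$ be disjoint sets of vertices of $X$. For $w\in W$, let $a_w\subseteq U$ be a set of $\la$ neighbors of $w$, and let $d_w:a_w\to\la$. If every $g:U\to\la$ extends some $d_w$, then $\List(X)>\la$.
\end{lemma}
\begin{proof}
Put $F(u)=\{u\}\times\la$ for $u\in U$, and $F(w)=\{(u,d_w(u))\mid u\in a_w\}$ for $w\in W$. A choice of colors on $U$ is the graph of some $g:U\to\la$. If $g\supseteq d_w$, then every color in $F(w)$ is taken by a neighbor of $w$.
\end{proof}

\section{Combinatorial results on trees}\label{trees}

We prove a converse of Lemma \ref{easy} for graphs which come from trees. The difficulty is that the lists may overlap arbitrarily, so that a color does not identify the vertex which uses it.

\begin{define}
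Let $T$ be a tree of height $\le\la$. A \emph{branch} is a downward closed chain of order type $\la$. For a set $B$ of branches, $X(T,B)$ is the bipartite graph on the disjoint union of $T$ and $B$ in which $t$ is adjacent to $b$ when $t\in b$.
\end{define}

For $t\in T$ and $j\le\hgt(t)$, let $t_{(j)}$ be the node $s\le t$ of height $j$.

\begin{lemma}\label{tails}
If $\col(X(T,B))\le\la$, then there are ordinals $i_b<\la$ for $b\in B$ such that, for each $t\in T$, the set
\[
N(t)=\{b\in B\mid t\in b,\ i_b\le\hgt(t)\}
\]
has size at most $|\hgt(t)|$. If $\la$ is regular, we can also have $|N(t)|\le1$.
\end{lemma}
\begin{proof}
Let $h$ be a $\la$-witness. Call a set $M$ of vertices closed if $h(x)\subseteq M$ for $x\in M$, the set $M\cap T$ is downward closed, and $b\subseteq M$ for $b\in M\cap B$. Unions of closed sets are closed, and each vertex lies in a closed set of size $\le\la$. So the graph is the union of a continuous increasing chain of closed sets $M_\alpha$ with $M_0=\emptyset$ and $|M_{\alpha+1}\setminus M_\alpha|\le\la$.

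Enumerate the branches in $M_{\alpha+1}\setminus M_\alpha$ injectively as $\seq{b_\xi\mid\xi<\nu}$, where $\nu\le\la$. If $t\in b_\xi\cap M_\alpha$, then $b_\xi\notin h(t)$, so $t\in h(b_\xi)$. Hence $b_\xi\cap M_\alpha$ is a proper initial segment of $b_\xi$. Choose $i_{b_\xi}>\xi$ above the heights of its nodes. If $\la$ is regular, choose it also above the heights of the nodes in $b_\xi\cap b_\zeta$ for all $\zeta<\xi$.

If $b\in N(t)$, then $b$ and $t$ lie in the same difference $M_{\alpha+1}\setminus M_\alpha$. Both bounds follow.
\end{proof}

Put $w(i)=2$ for $i<\la$ if $\la$ is regular, and $w(i)=(|i|+\om)^+$ if $\la$ is singular. The next lemma encodes a function on $T$ into short sublists, in such a way that any $\la$ colors taken along a branch almost determine the function on that branch.

\begin{lemma}\label{coding}
Assume GCH below $\la$, and let $F$ be a $\la$-assignment on $T$. There are sets $F_g(t)\subseteq F(t)$ of size $w(\hgt(t))$, for $g:T\to\la$ and $t\in T$, such that for every branch $b$ and every set $H$ of size $\la$, the set
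\[
D(b,H)=\Bigl\{g\rest b\Bigm| g:T\to\la,\ H\subseteq\bigcup_{t\in b}F_g(t)\Bigr\}
\]
is finite. If $\la=\om$ or $\la$ is singular, it has at most one element.
\end{lemma}
\begin{proof}
Case 1: $\la=\om$ or $\la$ is singular. Here we adapt the argument used for complete bipartite graphs in \cite{Komjath,Garti}.

Let $M_i$ be the set of functions from $i+1$ to $i+1$. As $\la$ is a strong limit, $\sum_{j\le i}|M_j\times w(j)|<\la$ for each $i<\la$. By recursion on $i=\hgt(t)$, choose injections $e_t:M_i\times w(i)\to F(t)$ such that $\ran(e_t)\cap\ran(e_s)=\emptyset$ for $s<t$. Define
\[
m_g(t)=\seq{\min(g(t_{(j)}),i)\mid j\le i},\qquad
F_g(t)=\{e_t(m_g(t),\eps)\mid\eps<w(i)\}.
\]
Suppose $H$ is covered along $b$ both by the $F_g(t)$ and by the $F_{g'}(t)$. A proper initial segment of $b$ accounts for fewer than $\la$ colors, and the ranges of the $e_t$ for $t\in b$ are disjoint. So $F_g(t)\cap F_{g'}(t)\ne\emptyset$ for cofinally many $t\in b$. For these $t$ we have $m_g(t)=m_{g'}(t)$. Therefore $g\rest b=g'\rest b$.

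Case 2: $\la$ is regular uncountable. Then $\la^{<\la}=\la$, so we can fix an injection $\pi:{}^{<\la}\la\times2\to\la$. By recursion on $t$, and then on $\xi<\la$, choose
\[
e_t(\xi)\in F(t)\setminus\bigl(\{e_s(\zeta)\mid s<t,\ \zeta\le\xi\}\cup\{e_t(\zeta)\mid\zeta<\xi\}\bigr).
\]
This is possible because fewer than $\la$ colors are excluded. Define
\[
m_g(t)=\seq{g(t_{(j)})\mid j\le\hgt(t)},\qquad
F_g(t)=\{e_t(\pi(m_g(t),\eps))\mid\eps<2\}.
\]

Fix $b$ and $H$. For a color $c$, let $R_c=\{(t,\xi)\in b\times\la\mid e_t(\xi)=c\}$. Each $e_t$ is injective. Moreover, if $(s,\zeta),(t,\xi)\in R_c$ and $s<t$, then $\zeta>\xi$. As $b$ and $\la$ are well-ordered, $R_c$ is finite. Hence for some $n<\om$ the set $H'=\{c\in H\mid |R_c|=n\}$ has size $\la$.

We claim that $|D(b,H)|\le n$. Otherwise there are $g_0,\dots,g_n$, pairwise distinct on $b$, with $H\subseteq\bigcup_{t\in b}F_{g_k}(t)$ for each $k$. Take $i<\la$ such that they are already pairwise distinct on the nodes of $b$ of height $<i$. Pick $c\in H'$ outside all sets $F_{g_k}(t)$ with $k\le n$, $t\in b$ and $\hgt(t)<i$. For each $k$ there are $t_k\in b$ of height $\ge i$ and $\eps_k<2$ with
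\[
\bigl(t_k,\pi(m_{g_k}(t_k),\eps_k)\bigr)\in R_c.
\]
The sequences $m_{g_k}(t_k)$ are pairwise distinct. So $|R_c|>n$, a contradiction.
\end{proof}

\begin{prop}\label{guess}
Assume GCH below $\la$. Then $\List(X(T,B))>\la$ if and only if there are functions $d_b:b\to\la$, for $b\in B$, such that for every $g:T\to\la$,
\[
\col\bigl(X(T,\{b\in B\mid d_b\subseteq g\})\bigr)>\la.
\]
\end{prop}
\begin{proof}
If such functions exist, every $g$ extends one of them, and Lemma \ref{easy} applies.

Conversely, let $F$ be a $\la$-assignment of $X(T,B)$ with no good coloring. Apply Lemma \ref{coding} to $F\rest T$. Put $D_b=D(b,F(b))$ and $B_g=\{b\in B\mid g\rest b\in D_b\}$. We claim that $\col(X(T,B_g))>\la$ for every $g$.

Suppose not, and take $i_b$ and $N(t)$ from Lemma \ref{tails} applied to $B_g$. Choose colors as follows:
\begin{align*}
f(b)&\in F(b)\setminus\textstyle\bigcup\{F_g(t)\mid t\in b\}&&\text{for }b\in B\setminus B_g,\\
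f(b)&\in F(b)\setminus\textstyle\bigcup\{F_g(t)\mid t\in b,\ \hgt(t)<i_b\}&&\text{for }b\in B_g,\\
f(t)&\in F_g(t)\setminus\{f(b)\mid b\in N(t)\}&&\text{for }t\in T.
\end{align*}
The first choice is possible by the definition of $D_b$. The second excludes fewer than $\la$ colors. The third is possible because $|N(t)|<w(\hgt(t))$. Then $f$ is good, a contradiction. This proves the claim.

If $\la=\om$ or $\la$ is singular, we finish by choosing $d_b$ with $D_b\subseteq\{d_b\}$. Otherwise $\la^\om=\la$. Fix a bijection $\xi\mapsto\seq{\pi_n(\xi)\mid n<\om}$ from $\la$ onto ${}^\om\la$, and functions $e_{b,n}:b\to\la$ with $D_b\subseteq\{e_{b,n}\mid n<\om\}$. We show that $\seq{\pi_n\circ e_{b,n}\mid b\in B}$ works for some $n$.

If not, for each $n$ choose $g_n$ such that $X(T,B^n)$ has a $\la$-witness, where $B^n=\{b\in B\mid\pi_n\circ e_{b,n}\subseteq g_n\}$. Take $g$ with $\pi_n\circ g=g_n$ for all $n$. Then $B_g\subseteq\bigcup_nB^n$. Since $\cf(\la)>\om$, the pointwise union of these witnesses is a $\la$-witness for $X(T,\bigcup_nB^n)$. This contradicts the claim.
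\end{proof}

Let $\ka>\la$ be regular. A \emph{rank} is a map $r:T\to\ka$ such that $s\le t$ implies $r(s)\le r(t)$. Given a rank, put $\delta(b)=\sup\{r(t)+1\mid t\in b\}$ for each branch $b$.

\begin{lemma}\label{stat}
Assume GCH below $\la$. Let $r:T\to\ka$ be a rank such that
\[
X_\gamma=X(T,\{b\in B\mid\delta(b)<\gamma\})
\]
has coloring number $\le\la$ for each $\gamma<\ka$. If $\List(X(T,B))>\la$, then there are $d_b:b\to\la$ such that $\{\delta(b)\mid b\in B,\ d_b\subseteq g\}$ is stationary in $\ka$ for every $g:T\to\la$.
\end{lemma}
\begin{proof}
Take the functions $d_b$ from Proposition \ref{guess}. Fix $g$, let $B'=\{b\in B\mid d_b\subseteq g\}$, and suppose a club $C$ avoids $\{\delta(b)\mid b\in B'\}$. We may assume $0\in C$. For consecutive points $\gamma<\gamma'$ of $C$, take a $\la$-witness $h_\gamma$ for $X(T,\{b\in B'\mid\delta(b)<\gamma'\})$. For $t\in T$ and $b\in B'$, put
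\begin{align*}
h(t)&=h_\gamma(t)&&\text{if }\gamma\le r(t)<\gamma',\\
h(b)&=h_\gamma(b)\cup\{t\in b\mid r(t)<\gamma\}&&\text{if }\gamma<\delta(b)<\gamma'.
\end{align*}
The set added to $h_\gamma(b)$ is a proper initial segment of $b$, so it has size $<\la$. Thus $h$ is a $\la$-witness for $X(T,B')$, contrary to the choice of the $d_b$.
\end{proof}

Our graphs will have the following form. Let $S\subseteq\ka$ be a stationary set of limit ordinals, and let $\vec s=\seq{s_\delta\mid\delta\in S}$, where $s_\delta:\la\to\delta$ is non-decreasing and cofinal. Put
\[
b_\delta=\{s_\delta\rest(i+1)\mid i<\la\},\qquad T(\vec s)=\bigcup_{\delta\in S}b_\delta.
\]
Order $T(\vec s)$ by inclusion, and let $X(\vec s)=X(T(\vec s),\{b_\delta\mid\delta\in S\})$. The rank $r(t)$ of a node is its last value, so $\delta(b_\delta)=\delta$. Call $\vec s$ \emph{thin} if $T_\gamma=\{t\in T(\vec s)\mid r(t)<\gamma\}$ has size $<\ka$ for all $\gamma<\ka$.

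\begin{lemma}\label{thin}
If $\vec s$ is thin, then $|X(\vec s)|=\ka$ and $\col(X(\vec s))>\la$. If also $\diamondsuit(S)$ holds, then $\List(X(\vec s))>\la$.
\end{lemma}
\begin{proof}
The size is clear. Suppose $h$ is a $\la$-witness. For club many $\delta$, if $t\in T_\delta$ and $b_\beta\in h(t)$ then $\beta<\delta$. For such a $\delta\in S$ we get $b_\delta\subseteq h(b_\delta)$, which is impossible. Finally, $\diamondsuit(S)$ guesses $g\rest T_\delta$ for every $g:T(\vec s)\to\la$. Since $b_\delta\subseteq T_\delta$, Lemma \ref{easy} applies.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{single}}\label{char}

When $\ka=\la^+$, a guess along a branch can be decoded into a guess for a whole initial segment of a subset of $\ka$.

\begin{prop}\label{decode}
Assume GCH below $\la$. Let $r:T\to\la^+$ be a rank such that:
\begin{enumerate}
\item For each $\delta<\la^+$, at most $\la$ branches $b\in B$ have $\delta(b)=\delta$.
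\item For each $t\in T$, the set $R(t)=\{r(s)\mid s\le t\}$ has size $<\cf(\la)$.
\end{enumerate}
If $\List(X(T,B))>\la$, then $\diamondsuit(\{\delta(b)\mid b\in B\})$ holds.
\end{prop}
\begin{proof}
By (1), each graph $X_\gamma$ of Lemma \ref{stat} has at most $\la$ non-isolated vertices, so $\col(X_\gamma)\le\la$. Take the functions $d_b$ given by that lemma. For each $y:\la\to2$, the map $t\mapsto y(\hgt(t))$ extends some $d_b$, and $d_b$ determines $y$. Hence $2^\la\le|B|\le\la^+$. Enumerate the bounded subsets of $\la^+$ as $\seq{Z_\xi\mid\xi<\la^+}$.

GCH below $\la$ gives $\la^{<\cf(\la)}=\la$. So by (2), for each $t$ there is a surjection $q_t$ from $\la$ onto the set of partial functions from $R(t)$ to the ordinal $r(t)$. For $b\in B$, define
\[
A_b=\bigcup\{Z_\xi\mid\xi\in\ran(q_t(d_b(t)))\text{ for some }t\in b\}.
\]

Let $A\subseteq\la^+$. Choose $k:\la^+\to\la^+$ with $Z_{k(\alpha)}=A\cap\alpha$. Then choose $g:T\to\la$ such that
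\[
q_t(g(t))=k\cap(R(t)\times r(t))\quad\text{for all }t\in T.
\]
There are stationarily many limit ordinals $\delta$ which are closed under $k$ and equal to $\delta(b)$ for some $b\in B$ with $d_b\subseteq g$. Fix such $\delta$ and $b$. The set $r[b]$ is cofinal in $\delta$. For $\alpha\in r[b]$ we have $k(\alpha)<\delta$, so $(\alpha,k(\alpha))\in q_t(g(t))$ for all sufficiently high $t\in b$. Therefore
\[
A_b=\bigcup_{\alpha\in r[b]}Z_{k(\alpha)}=A\cap\delta.
\]
By (1), Fact \ref{kunen} applies to the families $\{A_b\mid b\in B,\ \delta(b)=\delta\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Let $\theta=\cf(\la)$, and fix a non-decreasing cofinal map $j:\la\to\theta$. For $\delta\in S$, choose an increasing cofinal map $\eta_\delta:\theta\to\delta$ and put $s_\delta=\eta_\delta\circ j$. Let $X_S=X(\vec s)$.

A node of height $i$ and rank $<\gamma$ is determined by a function from $j(i)+1$ to $\gamma$. Since $\la^{<\theta}=\la$, the sequence $\vec s$ is thin. By Lemma \ref{thin}, $|X_S|=\col(X_S)=\la^+$, and $\diamondsuit(S)$ implies $\List(X_S)=\la^+$. There is one branch for each $\delta\in S$, and every node takes fewer than $\theta$ values. So Proposition \ref{decode} gives the converse.
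\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2).

(2) $\Rightarrow$ (3). We prove (a) for $\ka=\la^+$ by induction on $\la$. The induction hypothesis gives GCH below $\la$. By (2) and Theorem \ref{single}, $\diamondsuit(S)$ holds for all stationary $S\subseteq\la^+\cap\Cof(\cf(\la))$. In particular $2^\la=\la^+$. Fact \ref{shelah} now covers the remaining stationary sets.

For (b), let $\vec a=\seq{a_\delta\mid\delta\in S}$ be an almost free $\la$-ladder system on an inaccessible $\ka<\Theta$. By (a), GCH holds below $\la$. Let $s_\delta$ be the increasing enumeration of $a_\delta$. Inaccessibility makes $\vec s$ thin, so $\List(X(\vec s))>\la$ by (2) and Lemma \ref{thin}. Given $\gamma<\ka$, take sets $z_\delta$ as in the definition of almost freeness. Then
\[
h(b_\delta)=\{t\in b_\delta\mid r(t)\in z_\delta\},\qquad
h(t)=\{b_\delta\mid\delta\in S\cap\gamma,\ r(t)\in a_\delta\setminus z_\delta\}
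\]
defines a $\la$-witness for $X_\gamma$. So Lemma \ref{stat} gives functions $d_{b_\delta}$. The rank maps $b_\delta$ bijectively onto $a_\delta$, and we set $d_\delta(r(t))=d_{b_\delta}(t)$ for $t\in b_\delta$. For any $g:\ka\to\la$, the map $g\circ r$ extends $d_{b_\delta}$ for stationarily many $\delta$. For these $\delta$ we have $d_\delta\subseteq g$.

(3) $\Rightarrow$ (1). This direction refines the argument of \cite[Section 3]{Usuba}. By Fact \ref{minimal}(1), it suffices to show that $\col(X)>\la$ implies $\List(X)>\la$ for infinite $\la$. Take $Y$ and $\ka<\Theta$ from Fact \ref{minimal}(2). We have a stationary $S\subseteq\ka$ and, for each $\delta\in S$, a vertex $\beta(\delta)\ge\delta$ with a set $a_\delta\subseteq\delta$ of neighbors of order type $\la$. Intersecting $S$ with a club, we make $\beta$ injective.

We may also assume that each $a_\delta$ is disjoint from $\beta[S]$. To see this, define $S_0\subseteq S$ recursively by
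\[
\delta\in S_0\iff|a_\delta\setminus\beta[S_0\cap\delta]|=\la,
\]
and let $S_1=S\setminus S_0$. If $\delta\in S_0$, then $|a_\delta\setminus\beta[S_0]|=\la$. If $\delta\in S_1$, then $|a_\delta\cap\beta[S_0]|=\la$, so $|a_\delta\setminus\beta[S_1]|=\la$. Replace $S$ by a stationary $S_k$, and $a_\delta$ by $a_\delta\setminus\beta[S_k]$.

By Lemma \ref{easy}, it remains to find $d_\delta:a_\delta\to\la$ such that every $g:\ka\to\la$ extends one of them. If $\ka$ is a successor, $\diamondsuit(S)$ provides them.

Otherwise $\ka$ is inaccessible, because (a) gives GCH below $\ka$. Suppose $a_\delta$ is bounded in $\delta$ for stationarily many $\delta$. By Fodor's lemma and inaccessibility, $\ka$ of the sets $a_\delta$ are equal. Then $Y$ contains $K_{\la,\la^+}$, which has size $<\ka$ and coloring number $>\la$. This contradicts the choice of $Y$. So we may assume that $\vec a=\seq{a_\delta\mid\delta\in S}$ is a $\la$-ladder system. For $\gamma<\ka$, the subgraph induced on $\gamma\cup\beta[S\cap\gamma]$ has a $\la$-witness $h$. The sets $z_\delta=a_\delta\cap h(\beta(\delta))$ show that $\vec a$ is almost free. Now (b) provides the $d_\delta$.
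\end{proof}

\section{Reflection for the list-chromatic number}\label{secrefl}

\begin{proof}[Proof of Theorem \ref{refl}]
Let $\ka=\mu^+$, $\la=\om$ and $S=\ka\cap\Cof(\om)$. Fact \ref{shelah} gives $\diamondsuit(S)$. Choose increasing cofinal maps $s_\delta:\om\to\delta$ for $\delta\in S$. The nodes of $T(\vec s)$ are finite sequences, so $\vec s$ is thin, and $\List(X(\vec s))>\om$ by Lemma \ref{thin}.

By $\Refl(\List)$, some subgraph of size $\om_1$ has uncountable list-chromatic number. Enlarge it to a graph $X(T',B')$, where $T'=\{t_\alpha\mid\alpha<\om_1\}$ is a downward closed subtree, enumerated injectively, which includes every branch in $B'$. Define a new rank on $T'$ by $r'(t)=\max\{\alpha\mid t_\alpha\le t\}$.

Fix $\gamma<\om_1$. If $b_\delta\in B'$ and $r'[b_\delta]\subseteq\gamma$, then $\delta$ is a limit point of the countable set $\{r(t_\alpha)\mid\alpha<\gamma\}$. There are only countably many such $\delta$. Thus $r'$ satisfies (1) of Proposition \ref{decode}, and (2) is automatic. So diamond holds on a subset of $\om_1$, and hence on $\om_1$.
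\end{proof}

\begin{remark}
The arithmetic assumption served only to find one $\om$-ladder system with $\List(X(\vec s))>\om$. A recent preprint of Shelah \cite{ShBB} states a $\ZFC$ guessing theorem for $\om$-ladders which may remove it. We do not rely on that result.
\end{remark}

\section{A forcing notion destroying diamond sequences}\label{forcing}

In this section we assume GCH and fix an inaccessible cardinal $\ka$. We use a many-colored form of the weak diamond of Devlin--Shelah \cite{DS}.

\begin{define}
For $S\subseteq\ka$ and an infinite cardinal $\rho<\ka$, the principle $\Phi(S,\rho)$ says the following. For every $\Psi:{}^{<\ka}\ka\to\rho$ there is $x:\ka\to\ka$ such that each $f:\ka\to\ka$ satisfies $\Psi(f\rest\delta)=x(\delta)$ for stationarily many $\delta\in S$.
\end{define}

\begin{prop}\label{model}
There is a poset of size $\ka^+$ which is $\ka$-closed, has the $\ka^+$-c.c., and forces:
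\begin{enumerate}
\item $\diamondsuit(E)$ fails for some stationary $E\subseteq\ka\cap\Cof(\om)$.
\item $\Phi(S,\rho)$ holds for all stationary $S\subseteq\ka$ and all infinite $\rho<\ka$.
\end{enumerate}
\end{prop}

Shelah showed that GCH allows diamond to fail on a stationary subset of an inaccessible cardinal; see the remark after Problem 6 in \cite{GiSh}. Garti--Shelah \cite{GaSh} separated diamond from a parametrized weak diamond at an inaccessible cardinal. What we need is (2) for \emph{all} stationary sets, including the subsets of $E$. The coherent families below are a version of the trees of conditions from Shelah's work on uniformization \cite{ShUnif}.

A \emph{precondition} $p$ consists of:
\begin{itemize}
\item an ordinal $\gamma^p<\ka$, its \emph{height}, and a set $e^p\subseteq(\gamma^p+1)\cap\Cof(\om)$;
\item a set of coordinates $\dom(p)\in[\ka^+]^{<\ka}$;
\item for each $\eta\in\dom(p)$, a function $x^p_\eta:\gamma^p\to\ka$ and a closed, possibly empty, set $c^p_\eta\subseteq\gamma^p+1$.
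\end{itemize}
Write $q\le p$ if $\gamma^q\ge\gamma^p$, $e^q\cap(\gamma^p+1)=e^p$, $\dom(q)\supseteq\dom(p)$, and for all $\eta\in\dom(p)$ we have $x^q_\eta\supseteq x^p_\eta$ and $c^q_\eta\cap(\gamma^p+1)=c^p_\eta$. The restriction $p\rest\xi$ discards the coordinates $\ge\xi$ and keeps $\gamma^p$ and $e^p$.

We define posets $\bbP_\xi$ for $\xi\le\ka^+$ by recursion. Along the way we choose, for each $\eta<\ka^+$, a $\bbP_\eta$-name $\seq{\dot D^\eta_\delta\mid\delta<\ka}$ for a sequence of functions $D^\eta_\delta:\delta\to\ka$. The poset $\bbP_\xi$ consists of the preconditions $p$ with $\dom(p)\subseteq\xi$ such that, for every $\eta\in\dom(p)$, we have $p\rest\eta\in\bbP_\eta$ and
\[
p\rest\eta\Vdash_{\bbP_\eta}x^p_\eta\rest\delta\ne\dot D^\eta_\delta
\quad\text{for all }\delta\in c^p_\eta\cap e^p.
\]
The names are specified at the end of the section. The lemmas hold for any choice of them.

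Suppose $p\in\bbP_\zeta$, $r\in\bbP_\xi$ and $r\le p\rest\xi$. We form $r\wedge p$ by adding to $r$ the remaining coordinates of $p$, keeping each $c^p_\eta$ and extending each $x^p_\eta$ by zeros to length $\gamma^r$. The \emph{limit} of a descending sequence of length $<\ka$ is formed by taking the supremum of the heights and the unions of all other components, and then closing the sets $c_\eta$. Taking limits commutes with restriction.

\begin{lemma}\label{basic}
Let $\xi\le\zeta\le\ka^+$.
\begin{enumerate}
\item Let $q$ be a precondition with $\dom(q)\subseteq\zeta$ and $q\rest\xi\in\bbP_\xi$. Suppose that whenever $\eta\in\dom(q)\setminus\xi$ and $\delta\in c^q_\eta\cap e^q$, there is $p\in\bbP_\zeta$ with $q\le p$, $\eta\in\dom(p)$ and $\delta\in c^p_\eta$. Then $q\in\bbP_\zeta$.
\item $r\wedge p$ is a common extension of $r$ and $p$ in $\bbP_\zeta$. Hence $\bbP_\xi$ is a complete suborder of $\bbP_\zeta$.
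\item The limit of a descending sequence in $\bbP_\zeta$ of length $<\ka$ is a lower bound in $\bbP_\zeta$.
\item $\bbP_\zeta$ has size $\ka+|\zeta|$ and has the $\ka^+$-c.c.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Check the requirements by induction on $\eta\ge\xi$. At stage $\eta$ we know that $q\rest\eta\in\bbP_\eta$. For $\delta$ and $p$ as in the statement, $\delta\le\gamma^p$, so $\delta\in e^p$. The required inequality is therefore forced by $p\rest\eta$, and $q\rest\eta\le p\rest\eta$.

(2) follows from (1). So does (3): closing $c_\eta$ adds at most the limit height, and only when that height is not attained, in which case it is not in the union of the sets $e^p$.

(4). The size is computed from $\ka^{<\ka}=\ka$ and GCH. By the $\Delta$-system lemma, among $\ka^+$ conditions there are two which have the same $\gamma^p$ and $e^p$ and agree on their common coordinates. Their union is a condition by (1).
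\end{proof}

A generic filter $G$ for $\bbP_{\ka^+}$ gives filters $G_\xi=G\cap\bbP_\xi$. Let $E$, $x_\eta$ and $C_\eta$ be the unions of the components $e^p$, $x^p_\eta$ and $c^p_\eta$ for $p\in G$. By Lemma \ref{basic}(1), we can always add a coordinate $\eta$, raise the height to a large successor ordinal, and put that ordinal into $c_\eta$. So $x_\eta:\ka\to\ka$, the set $C_\eta$ is a club, and
\begin{equation}\label{kill}
x_\eta\rest\delta\ne D^\eta_\delta\quad\text{for all }\delta\in C_\eta\cap E.
\end{equation}

For the next two lemmas fix $\xi<\zeta<\ka^+$ and an infinite cardinal $\rho<\ka$, and let $\sigma=\rho^+$. For $u\subseteq[\xi,\zeta)$ of size $<\ka$, call a family $\seq{p_\tau\mid\tau\in{}^u\sigma}$ in $\bbP_\zeta$ \emph{coherent} if
\[
\tau\rest\eta=\tau'\rest\eta\ \Longrightarrow\ p_\tau\rest\eta=p_{\tau'}\rest\eta
\qquad(\xi\le\eta\le\zeta).
\]
All members then have the same restriction to $\xi$, called the \emph{root}, and hence the same height.

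\begin{lemma}\label{family}
Let $\seq{p_\tau\mid\tau\in{}^u\sigma}$ be coherent of height $\gamma$, let $r\in\bbP_\xi$ extend its root, and let $O\subseteq\bbP_\zeta$ be dense open. Put $v=u\cup\bigcup_\tau(\dom(p_\tau)\setminus\xi)$. There is a coherent family $\seq{q_\tau\mid\tau\in{}^v\sigma}$ whose root extends $r$, such that for all $\tau$:
\begin{enumerate}
\item $q_\tau\le p_{\tau\rest u}$ and $q_\tau\in O$.
\item $v\subseteq\dom(q_\tau)$, and $x^{q_\tau}_\eta(\gamma)=\tau(\eta)$ for all $\eta\in v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $v$ and ${}^v\sigma$ have size $<\ka$ by inaccessibility. We may assume $\gamma^r>\gamma$. Start with $r\wedge p_{\tau\rest u}$. Add the missing coordinates of $v$, with zero functions and empty closed sets. Then change $x_\eta(\gamma)$ to $\tau(\eta)$ for each $\eta\in v$. By Lemma \ref{basic}(1) this gives conditions $q^0_\tau\le p_{\tau\rest u}$. They form a coherent family satisfying (2).

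Now enumerate ${}^v\sigma$ in length $<\ka$ and treat one index at a time. Suppose the current family is $\seq{q^i_\tau}$ and the next index is $\tau^*$. Choose $q\le q^i_{\tau^*}$ in $O$. Let $\eta(\tau)$ be the least point where $\tau$ differs from $\tau^*$, with $\eta(\tau^*)=\zeta$. By coherence we can define
\[
q^{i+1}_\tau=(q\rest\eta(\tau))\wedge q^i_\tau.
\]
In particular $q^{i+1}_{\tau^*}=q\in O$.

To check coherence, suppose $\tau\rest\eta=\tau'\rest\eta$. If $\eta(\tau)\ge\eta$, then also $\eta(\tau')\ge\eta$, and both new conditions restrict to $q\rest\eta$. Otherwise $\eta(\tau)=\eta(\tau')<\eta$, and both restrict to $(q\rest\eta(\tau))\wedge(q^i_\tau\rest\eta)$. At limit stages take the limit for each $\tau$, which also preserves coherence. The final family is as required.
\end{proof}

\begin{lemma}\label{key}
Let $\dot S$ and $\dot\Psi$ be $\bbP_\xi$-names for a subset of $\ka$ and a map ${}^{<\ka}\ka\to\rho$. Let $\dot f$ and $\dot C$ be $\bbP_\zeta$-names for a map $\ka\to\ka$ and a club in $\ka$. Suppose $p\in\bbP_\zeta$ satisfies one of the following:
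\begin{enumerate}
\item[(A)] $p$ forces in $\bbP_\zeta$ that $\dot S$ is stationary and disjoint from $\Cof(\om)$.
\item[(B)] $p\rest\xi$ forces in $\bbP_\xi$ that $\dot S$ is stationary and contained in $\Cof(\om)$.
\end{enumerate}
Then there are $q\le p$ and $\delta<\ka$ such that $q$ forces $\delta\in\dot S\cap\dot C$ and $\dot\Psi(\dot f\rest\delta)=\dot x_\xi(\delta)$.
\end{lemma}
\begin{proof}
We may assume $\xi\in\dom(p)$. For $\alpha<\ka$, let $O_\alpha$ be the dense open set of $q\in\bbP_\zeta$ which decide $\dot f\rest\alpha$ and force that $\dot C$ meets the interval $(\alpha,\gamma^q)$. Our posets add no sequences of length $<\ka$. Consequently, fewer than $\ka$ members of a generic filter always have a lower bound in that filter.

Case (A). Take a generic $G_\zeta\ni p$. In $V[G_\zeta]$, choose a descending sequence $\seq{p_\alpha\mid\alpha<\ka}$ below $p$ with $p_\alpha\in G_\zeta\cap O_\alpha$. Pick a limit ordinal $\delta\in S$ such that $\gamma^{p_\alpha}<\delta$ for all $\alpha<\delta$. The sequence $\seq{p_\alpha\mid\alpha<\delta}$ and the function $y=f\rest\delta$ lie in $V$. Take $r\in G_\xi$ of height $>\delta$, below $p_\alpha\rest\xi$ for all $\alpha<\delta$, which forces $\delta\in\dot S$ and $\dot\Psi(y)=\eps$ for some $\eps$.

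Define $q$ by adding to $r$ the coordinates $\eta\ge\xi$ which occur in some $p_\alpha$ with $\alpha<\delta$. Let $c^q_\eta=\{\delta\}\cup\bigcup_{\alpha<\delta}c^{p_\alpha}_\eta$. Let $x^q_\eta$ extend $\bigcup_{\alpha<\delta}x^{p_\alpha}_\eta$ with the value $\eps$ at $\delta$ and zeros afterwards. Since $\delta\notin\Cof(\om)$, Lemma \ref{basic}(1) shows that $q$ is a condition. It extends $r$ and every $p_\alpha$ with $\alpha<\delta$, so it is as required.

Case (B). Take a generic $G_\xi\ni p\rest\xi$ and work in $V[G_\xi]$. For a large regular $\chi$, choose $N\prec H_\chi$ containing $G_\xi$ and all the objects above, with $N\cap\ka=\delta\in S$. Fix a sequence $\seq{\alpha_n\mid n<\om}$ cofinal in $\delta$.

We choose coherent families $\seq{p^n_\tau\mid\tau\in{}^{u_n}\sigma}\in N$ with roots in $G_\xi$. Start with $u_0=\emptyset$ and $p^0_\emptyset=p$. The $n$-th family lies in $V$. The roots of the families obtained from it by Lemma \ref{family}, with $O=O_{\alpha_n}$, are dense below its root. So one of these families has its root in $G_\xi$. By elementarity there is such a family in $N$, and we take it as the next one.

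Let $\gamma_n$ be the height of the $n$-th family. Then $\gamma_n<\delta$ and $\sup_n\gamma_n=\delta$. The whole sequence of families lies in $V$. Let $u=\bigcup_nu_n$, and for $\tau\in{}^u\sigma$ write $p^n_\tau$ for $p^n_{\tau\rest u_n}$. We have $\dom(p^n_\tau)\setminus\xi\subseteq u$, and
\begin{equation}\label{split}
x^{p^{n+1}_\tau}_\eta(\gamma_n)=\tau(\eta)\quad\text{for }\eta\in u_{n+1}.
\end{equation}
For each $\tau$ there is $y_\tau:\delta\to\ka$ such that every lower bound of $\seq{p^n_\tau\mid n<\om}$ forces $\dot f\rest\delta=y_\tau$ and $\delta\in\dot C$. There are fewer than $\ka$ indices $\tau$. So we can take $r\in G_\xi$ of height $>\delta$, below all the roots, which forces $\delta\in\dot S$ and decides every value $\dot\Psi(y_\tau)$.

Return to $V$. We shall construct a single $\tau$ and, for every $\eps<\rho$, a lower bound of $\seq{p^n_\tau\mid n<\om}$ which extends $r$ and has $x_\xi(\delta)=\eps$.

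Enumerate $u$ increasingly as $\seq{\eta_i\mid i<\nu}$. Thus $\eta_0=\xi$, and we put $\eta_\nu=\zeta$. By recursion on $i\le\nu$ we define $\tau\rest\eta_i$ and conditions $q^\eps_i\in\bbP_{\eta_i}$, descending in $i$, such that
\[
q^\eps_i\le p^n_\tau\rest\eta_i\quad\text{for all }n<\om\text{ and }\eps<\rho.
\]
By coherence, the right side depends only on $\tau\rest\eta_i$. Let $q^\eps_0=r$. At a limit stage $i$, take limits. This keeps the displayed property, because every coordinate of $p^n_\tau\rest\eta_i$ lies below some $\eta_j$ with $j<i$.

For the step from $i$ to $i+1$, write $\eta=\eta_i$ and fix $n$ with $\eta\in u_{n+1}$. Extend each $q^\eps_i$ to a condition $\bar q^\eps\in\bbP_\eta$ which decides $\dot D^\eta_\delta(\gamma_n)$. Since $\sigma=\rho^+$, we can choose $\tau(\eta)<\sigma$ different from all the decided values. By coherence, the unions
\[
x=\bigcup_{m>n}x^{p^m_\tau}_\eta,\qquad c=\bigcup_{m>n}c^{p^m_\tau}_\eta
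\]
are now determined. By \eqref{split}, each $\bar q^\eps$ forces $x\ne\dot D^\eta_\delta$.

Obtain $q^\eps_{i+1}$ by adding the coordinate $\eta$ to $\bar q^\eps$. Its closed set is $c\cup\{\delta\}$. Its function extends $x$ with the value $\eps$ at $\delta$ and zeros afterwards. We have just checked the requirement at $\delta$. Each requirement below $\delta$ is forced by some $p^m_\tau\rest\eta$, and hence by $\bar q^\eps$. So $q^\eps_{i+1}$ is a condition. It extends $p^m_\tau\rest(\eta+1)=p^m_\tau\rest\eta_{i+1}$ for every $m$. This completes the recursion.

Finally, let $\eps$ be the value of $\dot\Psi(y_\tau)$ decided by $r$. Then $q=q^\eps_\nu$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
We use $\bbP_{\ka^+}$. By the chain condition, every subset in $V[G]$ of a ground model set of size $\ka$ belongs to some $V[G_\xi]$ with $\xi<\ka^+$. As $2^\ka=\ka^+$, the usual bookkeeping of nice names ensures that every sequence of functions $D_\delta:\delta\to\ka$ in $V[G]$ is $\seq{D^\eta_\delta\mid\delta<\ka}$ for some $\eta$. Then \eqref{kill} shows that $\diamondsuit(E)$ fails.

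The set $E$ is stationary in $V[G_0]$. Indeed, given a $\bbP_0$-name for a club and a condition, build a descending $\om$-sequence below it which forces points of the club between successive heights. Then add the supremum of the heights to the $e$-component of the limit. Now Lemma \ref{key}(B), with $\xi=0$ and constant $\Psi$, shows that $E$ meets every club of every $V[G_\zeta]$. So $E$ is stationary in $V[G]$, and (1) holds.

For (2), let $S$, $\rho$ and $\Psi$ be given in $V[G]$. Shrinking $S$, we may assume that it is contained in $\Cof(\om)$ or disjoint from it. Take $\xi<\ka^+$ with $S,\Psi\in V[G_\xi]$. Suppose $x_\xi$ fails to witness $\Phi(S,\rho)$ for $\Psi$. Then some $V[G_\zeta]$ with $\xi<\zeta<\ka^+$ contains a function $f$ and a club $C$ such that $\Psi(f\rest\delta)\ne x_\xi(\delta)$ for all $\delta\in S\cap C$. The set $S$ is stationary in both $V[G_\xi]$ and $V[G_\zeta]$. So some $p\in G_\zeta$ forces this failure and satisfies (A) or (B). This contradicts Lemma \ref{key}.
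\end{proof}

\section{Proof of Theorem \ref{strict}}\label{last}

\begin{proof}[Proof of Theorem \ref{strict}]
Theory (3) implies theory (2). Assume (2). By Theorem \ref{main}, diamond holds on all stationary subsets of successor cardinals, and so GCH holds. A regular cardinal at which $(*)$ fails is therefore inaccessible.

It remains to obtain a model of (3) from an inaccessible cardinal $\ka$. Force over $L$ with the poset of Proposition \ref{model}. In $L[G]$, diamond fails on the stationary set $E\subseteq\ka\cap\Cof(\om)$. We verify condition (3) of Theorem \ref{main} with $\Theta=\infty$.

No bounded subsets of $\ka$ are added, so diamond holds on all stationary subsets of regular uncountable cardinals below $\ka$. The poset has size $\ka^+$, so $L[G]=L[A]$ for some $A\subseteq\ka^+$. By Fact \ref{jensen}, diamond holds on all stationary subsets of regular cardinals above $\ka$. This gives (3)(a), and also (3)(b) at every inaccessible cardinal other than $\ka$.

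Let $\vec a=\seq{a_\delta\mid\delta\in S}$ be a $\la$-ladder system on $\ka$, and put $\rho=2^\la<\ka$. Enumerate the functions from $a_\delta$ to $\la$ injectively as $\seq{d_{\delta,\eps}\mid\eps<\rho}$. Set $\Psi(y)=\eps$ if $\dom(y)=\delta\in S$ and $y\rest a_\delta=d_{\delta,\eps}$, and set $\Psi(y)=0$ in all other cases. Take $x$ from $\Phi(S,\rho)$. Let $d_\delta=d_{\delta,x(\delta)}$ if $x(\delta)<\rho$, and $d_\delta=d_{\delta,0}$ otherwise. These functions witness $\diamondsuit(\vec a)$. Hence $\List=\col$ holds in $L[G]$.
\end{proof}

We close with two questions. In the model above, every ladder system on $\ka$ carries a diamond, whether or not it is almost free.

\begin{question}
Does $\List=\col$ imply $\diamondsuit(\vec a)$ for every ladder system $\vec a$ on an inaccessible cardinal?
\end{question}

To obtain diamond on $\la^+$ we used lists of size $\la$. Countable lists may give less.

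\begin{question}
Suppose that every graph with $\List(X)\le\om$ has $\col(X)\le\om$. Must $2^{\om_1}=\om_2$?
\end{question}

\end{document}
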